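\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ND}{\mathcal N}
\newcommand{\K}{\mathsf K}
\newcommand{\kp}{\varkappa}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}

\title{Sharp Gaussian approximation on elliptic credible sets\\ in the nonparametric Bernstein--von Mises theorem}
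\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spokoiny and Panov showed that a log-concave posterior with effective dimension $p$ is Gaussian up to an error $p^3/n$ on centrally symmetric sets. The best later bound is $p^2/n$. We show that on elliptic sets centered at the posterior mean the error is at most $Cp/n$, and that on ellipsoids of arbitrary center and shape it is at most $C\sqrt{p/n}$. Gaussian approximation of elliptic credible sets therefore holds in the whole range $p\ll n$. Only concavity and local bounds on the third and fourth derivatives are assumed. For the Laplace approximation, centered at the penalized maximum likelihood estimator, the error is $p^{3/2}/n$ on elliptic sets with about $p$ comparable axes. All these rates are attained in linear regression with unknown variance. Ellipsoids cannot be replaced by convex sets: for $p^2\gg n$ every Gaussian measure can fail on a centrally symmetric convex set. In generalized regression the role of $p/n$ is played by the maximal leverage.
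\end{abstract}

\noindent\emph{AMS 2020 Subject Classification:} Primary 62F15. Secondary 62E17, 60F05.

\tableofcontents

\section{Introduction}

The Bernstein--von Mises (BvM) theorem says that the posterior is close to a Gaussian law. This is the reason for building credible ellipsoids from a center and a covariance matrix alone. When the dimension grows with the sample size $n$, three questions arise:
\begin{itemize}
\item how large is the error of Gaussian approximation;
\item how large may the dimension be;
\item how do the answers depend on the class of sets and on the choice of the Gaussian.
\end{itemize}

Spokoiny and Panov \cite{SP} studied models with a concave log-likelihood and a Gaussian prior. They compared the posterior with the Laplace approximation, which is the Gaussian centered at the penalized maximum likelihood estimator (pMLE). In terms of an effective dimension $p$, their main theorem gives the error $\sqrt{p^3/n}$ in total variation and $p^3/n$ on centrally symmetric sets; see also \cite{Sp}.

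Both bounds have since been improved. With $d$ the full dimension, the total variation error is $d/\sqrt n$ by \cite{KGB,Ka1}, and it is $p/\sqrt n$ by Katsevich and Spokoiny \cite{KS}. Gaussian variational inference also has the rate $d/\sqrt n$ \cite{KR}. Katsevich \cite{Ka2} constructed a skew correction with error $d^2/n$ and showed that $d^2\ll n$ is in general necessary for the Laplace approximation. Peiretti and Kasprzak \cite{PK} obtained the error $p^2/n$ for a skew-symmetric approximation. These corrections do not change the mass of a centrally symmetric set, so $p^2/n$ is the best rate we know of for the problem of \cite{SP}.

Larger dimensions have been reached by non-Gaussian approximations. The skew-cosh approximation of \cite{PK} has error $d^{3/2}/n$ up to logarithms. The polynomial images of a Gaussian in \cite{KK} have error $d^{L+1}/n^L$ and require $2L+2$ derivatives. Semiparametric BvM theorems \cite{CR,Ro} concern a given low-dimensional functional. For sums of independent vectors, balls and ellipsoids are known to behave better than general convex sets; see \cite{FK,NSSU,Zh}. We are not aware of a Gaussian approximation of a general posterior that is uniform over ellipsoids beyond $p^2\ll n$.

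This paper determines the accuracy on elliptic sets up to absolute constants. The contributions are
\begin{itemize}
\item the error $p/n$ on centered elliptic sets and $\sqrt{p/n}$ on all ellipsoids, for the Gaussian with the posterior mean and covariance (Theorem~\ref{Tmain});
\item a bound for the Laplace approximation that decreases from $p^2/n$ to $p^{3/2}/n$ as the number of comparable axes grows (Theorem~\ref{Tlap});
\item matching lower bounds, which in the first case allow any competing covariance matrix (Theorem~\ref{Tlower});
\item a proof that $p^2\ll n$ remains necessary on symmetric convex sets, whichever Gaussian is used (Theorem~\ref{Tconvex});
\item a version for generalized regression in terms of leverage (Theorem~\ref{Tglm}).
\end{itemize}
As in the main theorem of \cite{SP}, the bounds concern the posterior for given data. We do not study frequentist coverage.

When $p^2\gg n$, the posterior can be almost singular with respect to every Gaussian, so the densities cannot be compared directly. We follow instead an Edgeworth approximation along Eldan's stochastic localization \cite{El}. This process was applied to central limit theorems in \cite{EMZ}, and the evolution of cumulants along it is used in \cite{BKL}. The cumulants are bounded by differentiating a Langevin flow, in the manner of \cite{MG}. They are measured in a norm built from the partition norms of Lata{\l}a \cite{La}. For third derivatives this is the norm of strong self-concordance \cite{LLV}.

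Section~\ref{Smain} states the conditions and the general results. Section~\ref{Sex} treats two examples. Tools and proofs are in the Appendix.

\section{BvM theorem on elliptic sets}\label{Smain}

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_\Fr$ for the Frobenius norm. The vector $\gamma$ is standard normal. The letters $C,c$ denote positive constants, which are absolute unless stated otherwise.

Let $L(\theta)$ be a (quasi) log-likelihood for data $Y$, defined on an open convex set $\Theta\subseteq\R^d$. The prior is $\ND(0,G^{-2})$, and the flat prior $G=0$ is allowed. The posterior $\vt\mid Y$ has a density on $\Theta$ proportional to $e^{L_G}$, where
\[
L_G(\theta)=L(\theta)-\|G\theta\|^2/2 .
\]
Its mean and covariance are $\bar\vt$ and $\Sigma$. The dimension $d$ is finite but enters none of the general bounds. They are therefore uniform over the finite-dimensional truncations of an infinite-dimensional model.

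\subsection{Conditions and effective dimension}

\begin{description}
\item[$(\mathcal L)$] The function $L_G$ is concave, has its maximum at a point $\tth\in\Theta$, and $D^2=-\nabla^2L_G(\tth)$ is positive definite.
\item[$(HG)$] A positive definite matrix $H$ with $H^2\le D^2$ is given. The \emph{effective dimension} is
\[
p=\max\bigl\{1,\ \tr(H^2D^{-2})\bigr\}.
\]
\item[$(\mathcal L_0)$] For a number $n\ge2$ and $r=20\sqrt{p+\log n}$, the set $\mathcal U=\{\theta:\|H(\theta-\tth)\|\le r\}$ lies in $\Theta$, the function $L_G$ is $C^4$ on it, and
\[
|\ip{\nabla^kL_G(\theta)}{u^{\otimes k}}|\le n^{1-k/2}\|Hu\|^k,\qquad \theta\in\mathcal U,\ u\in\R^d,\ k=3,4 .
\]
\end{description}
Model constants are absorbed in $n$, which is thus an effective sample size.

\begin{remark}
These are the conditions of \cite{SP}, written for fixed data. There the stochastic part of $L$ is linear in $\theta$, so the derivatives of order at least two of $L$ and $\E L$ coincide. Their conditions imply ours on the event that their local set $\Theta^\circ$ contains $\mathcal U$. In their notation, one takes $1/n=\max\{36\tau_{3,H}^2,24\tau_{4,H}\}$. Outside $\mathcal U$ we assume only concavity.
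\end{remark}

\subsection{Posterior concentration and Gaussian approximation}

The first result shows that concavity alone controls the tails. The concentration theorem of \cite{KS} assumes in addition that $-\nabla^2L_G\ge D^2-H^2$ everywhere.

\begin{proposition}\label{Pconc}
Assume $(\mathcal L)$, $(HG)$, $(\mathcal L_0)$ and $p\le c_0n$, where $c_0>0$ is a small absolute constant. Then
$\P(\|H(\vt-\tth)\|>r/2\mid Y)\le n^{-4}$.
\end{proposition}

A \emph{quadric set} is a set $\{u:F(u)\in J\}$, where $F$ is a polynomial of degree at most two and $J\subseteq\R$ is Borel. Examples are ellipsoids, elliptic shells, half-spaces and slabs. Let $\mathcal Q$ be the class of quadric sets and $\mathcal B$ the class of Borel sets. Let $\mathcal Q_s$ and $\mathcal B_s$ be the subclasses of sets with $A=-A$. For a class $\mathcal A$ put
\[
\Delta(\mathcal A)=\sup_{A\in\mathcal A}\bigl|\P(\vt-\bar\vt\in A\mid Y)-\P(\Sigma^{1/2}\gamma\in A)\bigr| .
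\]

\begin{theorem}\label{Tmain}
Under $(\mathcal L)$, $(HG)$ and $(\mathcal L_0)$,
\begin{equation}\label{main}
\Delta(\mathcal Q_s)\le C\,\frac pn,\qquad \Delta(\mathcal Q)\le C\sqrt{\frac pn}.
\end{equation}
Moreover, $\Delta(\mathcal B_s)\le Cp^2/n$ and $\Delta(\mathcal B)\le Cp/\sqrt n$.
\end{theorem}

\begin{corollary}
For any matrix $Q$, let $z_\alpha$ satisfy $\P(\|Q\Sigma^{1/2}\gamma\|>z_\alpha)=\alpha$. Then the set $\{\theta:\|Q(\theta-\bar\vt)\|\le z_\alpha\}$ has posterior probability within $Cp/n$ of $1-\alpha$.
\end{corollary}

\begin{remark}
The bounds \eqref{main} contain no logarithms and need no assumption on the rank or spectrum of $Q$. Since $J$ is arbitrary, they bound the total variation distance between the laws of a quadratic statistic. For the usual nonparametric choice $p\asymp n^{1/(2s+1)}$, the conditions $p^3\ll n$, $p^2\ll n$ and $p\ll n$ mean $s>1$, $s>1/2$ and $s>0$, respectively.
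\end{remark}

\subsection{Centering at the pMLE}

We now return to the Gaussian $\ND(\tth,D^{-2})$ used in \cite{SP}. For a matrix $Q\ne0$ define
\[
B_Q=QD^{-2}Q^\top,\qquad p_Q=\|B_Q\|_\Fr^2/\|B_Q\|^2\ge1 .
\]
The number $p_Q$ counts the axes that contribute comparably to $\|QD^{-1}\gamma\|$.

\begin{theorem}\label{Tlap}
Under $(\mathcal L)$, $(HG)$ and $(\mathcal L_0)$,
\begin{equation}\label{lap}
\sup_{z>0}\bigl|\P(\|Q(\vt-\tth)\|\le z\mid Y)-\P(\|QD^{-1}\gamma\|\le z)\bigr|\le C\Bigl(\frac{p^{3/2}}n+\frac{p^2}{n\sqrt{p_Q}}\Bigr).
\end{equation}
Also $|\P(\vt-\tth\in A\mid Y)-\P(D^{-1}\gamma\in A)|\le Cp^2/n$ for all $A\in\mathcal B_s$.
\end{theorem}

\begin{remark}
The second statement recovers the rate of \cite{Ka2,PK}. The first improves it whenever $p$ and $p_Q$ are large. For instance, $p_Q\ge cp$ for $Q=H$ if $HD^{-2}H$ has of order $p$ eigenvalues bounded away from zero. The error is then $p^{3/2}/n$. The same threshold occurs in Portnoy's theorem on the likelihood ratio in exponential families \cite{Po}.
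\end{remark}

\subsection{Convex sets}

It is natural to ask whether \eqref{main} extends to convex sets, perhaps for a better chosen Gaussian. It does not.

\begin{theorem}\label{Tconvex}
Let $p$ be a multiple of $3$ with $C\sqrt n\le p\le n/16$. There is a function $L_G$ on $\R^p$ that satisfies $(\mathcal L)$, $(HG)$ and $(\mathcal L_0)$ with $H=D=I$ and $\tth=\bar\vt=0$ and has the following property. For every Gaussian measure $\nu$ there is a convex set $A=-A$ with
$|\P(\vt\in A\mid Y)-\nu(A)|>1/4$.
\end{theorem}

\section{Examples}\label{Sex}

In this section $n$ is the number of observations.

\subsection{Generalized regression}

Let $L(\theta)=\sum_{i=1}^n\{Y_i\eta_i-\phi(\eta_i)\}$ with $\eta_i=\ip{\Psi_i}\theta$ and $\Theta=\R^d$. Assume that the posterior is proper and that
\[
\phi\in C^4(\R),\qquad \phi''>0,\qquad |\phi'''|\le\phi'',\qquad|\phi''''|\le\phi''.
\]
This covers logistic and Poisson regression. For a localized basis, $(\mathcal L_0)$ may hold only with an effective sample size of order $n/p$. The next result avoids this loss.

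Fix numbers $\eta_i^\circ$, which may depend on the data. Put $w_i=\phi''(\eta_i^\circ)$ and assume that $D_0^2=\sum_iw_i\Psi_i\Psi_i^\top+G^2$ is positive definite. The \emph{maximal leverage} is $h=\max_i\|D_0^{-1}\Psi_i\|^2$.

\begin{theorem}\label{Tglm}
Let $b>0$ and $\varepsilon=\P(\max_i|\ip{\Psi_i}\vt-\eta_i^\circ|>b\mid Y)$. With $C$ depending only on $b$,
\[
\Delta(\mathcal Q_s)\le C(h+\sqrt\varepsilon),\qquad\Delta(\mathcal Q)\le C(\sqrt h+\sqrt\varepsilon).
\]
\end{theorem}

\begin{remark}
The effective dimension here is $\sum_iw_i\|D_0^{-1}\Psi_i\|^2$. Thus $h\asymp p/n$ if the weights are of order one and the leverages are comparable. No fourth moment condition on the design is needed.

A log-concave variable deviates from its mean by $t$ standard deviations with probability at most $e^{1-t}$ \cite{LV}. Hence, if each $\ip{\Psi_i}\vt$ has posterior standard deviation at most $1/(1+5\log n)$, then $\eta_i^\circ=\ip{\Psi_i}{\bar\vt}$ and $b=1$ give $\varepsilon\le n^{-4}$.
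\end{remark}

\subsection{Linear regression with unknown variance}

Let $Y\sim\ND(\Psi\beta,\sigma^2I_n)$, where $\Psi$ has $q$ orthonormal columns. Use the canonical parameter $\theta=(\sigma^{-2},\sigma^{-2}\beta)$ and a flat prior. The log-likelihood is concave and its stochastic part is linear. This model shows that \eqref{main} and \eqref{lap} are sharp.

\begin{theorem}\label{Tlower}
Let $C\le q\le cn$, and let $Y$ lie outside the range of $\Psi$. Then $(\mathcal L)$, $(HG)$ and $(\mathcal L_0)$ hold with $H=D$, $p=q+1$ and effective sample size $cn$. Moreover:
\begin{itemize}
\item[(a)] for every covariance matrix $\Sigma'$ there are $Q$ and $z$ with
\[
\bigl|\P(\|Q(\vt-\bar\vt)\|\le z\mid Y)-\P(\|Q\Sigma'^{1/2}\gamma\|\le z)\bigr|\ge cp/n;
\]
\item[(b)] for every Gaussian measure $\nu$ there is an ellipsoid $A$ with $|\P(\vt\in A\mid Y)-\nu(A)|\ge c\sqrt{p/n}$;
\item[(c)] the left side of \eqref{lap} is at least $c\min\{1,p^{3/2}/n\}$ for some $Q$ with $p_Q=q$, and at least $c\min\{1,p^2/n\}$ for some $Q$ with $p_Q=1$.
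\end{itemize}
\end{theorem}

\appendix
\section{Tools}

\subsection{Standard inequalities}

Let $X$ have a density proportional to $e^{-V}$ with $\lambda I\le\nabla^2V\le\lambda'I$. Then $\Var g(X)\le\lambda^{-1}\E\|\nabla g(X)\|^2$ (Poincar\'e inequality). A $1$-Lipschitz function of $X$ exceeds its mean by $s$ with probability at most $e^{-\lambda s^2/2}$; see \cite{BGL}. The Poincar\'e and Cram\'er--Rao inequalities give $I/\lambda'\le\Cov(X)\le I/\lambda$. We also use three published results.

\begin{itemize}
\item \cite{CW} If $\mu$ is log-concave and $F\neq0$ is a polynomial of degree at most two, then
\begin{equation}\label{cw}
\mu(|F|\le t)\le C\bigl(t/\|F\|_{L^2(\mu)}\bigr)^{1/2}.
\end{equation}
\item \cite{DMR} If $\Sigma_0$ is positive definite, then
\begin{equation}\label{dmr}
\TV\bigl(\ND(0,\Sigma_1),\ND(0,\Sigma_0)\bigr)\le C\|\Sigma_0^{-1}\|\,\|\Sigma_1-\Sigma_0\|_\Fr .
\end{equation}
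\item \cite{GNSU} If $\xi\sim\ND(0,B)$ and $3\|B\|^2\le\|B\|_\Fr^2$, then
\begin{equation}\label{gnsu}
\sup_z|\P(\|\xi+a\|\le z)-\P(\|\xi\|\le z)|\le C\|a\|^2/\|B\|_\Fr .
\end{equation}
\end{itemize}

\subsection{Two tensor norms}

Let $T$ be a tensor, not necessarily symmetric. Split its indices into blocks of size one or two. Contract each block with a unit vector or with a matrix of unit Frobenius norm. Let $\|T\|_\star$ be the largest value obtained in this way.

Below, $N$ denotes either $\|\cdot\|_\star$ or $\|\cdot\|_\Fr$. Both norms are invariant under permutations of the indices. Applying a matrix $A$ to one index multiplies them by at most $\|A\|$.

\begin{lemma}\label{Lnorm}
Let $T$ have order at most three. Let $T''$ be either $T\otimes T'$ or the contraction of $T$ and $T'$ over one index. Then $N(T'')\le N(T)N(T')$.
\end{lemma}

\begin{proof}
For the Frobenius norm this is the Cauchy--Schwarz inequality. For $\|\cdot\|_\star$ we use the following bound. If matrices $U_1,\dots,U_a$ of unit Frobenius norm are applied to all but at most two indices of a tensor $R$, the result has squared Frobenius norm
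\begin{equation}\label{basic}
\sum_{i_1,\dots,i_a}\bigl\|R[U_1e_{i_1},\dots,U_ae_{i_a},\cdot\,]\bigr\|_\Fr^2\le\|R\|_\star^2 .
\end{equation}

Fix the blocks testing $T''$. First contract those lying entirely in $T$ or entirely in $T'$; this does not increase either norm. There remain $j$ matrices joining $T$ to $T'$ and $i\in\{0,1\}$ directly contracted indices, with $i+j\le3$. Apply $a=\min(j,2-i)$ of these matrices to $T$ and the other $j-a\le1$ to $T'$. Each tensor then has at most two untouched indices. The claim follows from \eqref{basic} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Gaussian integrals over quadric sets}

To each norm we attach a class $\mathcal F_N$ of functions bounded by one in absolute value. For the Frobenius norm it consists of all such Borel functions. For $\|\cdot\|_\star$ it consists of the functions $g\circ F$, where $g:\R\to[-1,1]$ is Borel and $F$ is a polynomial of degree at most two. Both classes are invariant under affine changes of variables.

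\begin{lemma}\label{Lgauss}
Let $f\in\mathcal F_N$, $A>0$ and $\psi(a)=\E f(a+A^{1/2}\gamma)$. For every tensor $T$ of order $k\le7$ and every $a$,
\[
|\ip T{\nabla^k\psi(a)}|\le C\|A^{-1}\|^{k/2}N(T).
\]
\end{lemma}

\begin{proof}
By affine invariance we may take $a=0$ and $A=I$. Then $\nabla^k\psi(0)=\E[f(\gamma)\mathcal H_k(\gamma)]$, where $\mathcal H_k$ is the Hermite tensor. Since $\E\ip T{\mathcal H_k(\gamma)}^2\le k!\|T\|_\Fr^2$, the Frobenius case follows.

Now let $f=g\circ F$ and $\|T\|_\star=1$. The quantity to be bounded is the integral of $g$ against a finite signed measure. We may therefore assume that $g$ is smooth and compactly supported.

\emph{Step 1: a vector field.} Rotate the coordinates so that $\partial_jF$ is an affine function of $x_j$ alone. Order them so that $s_j^2=\E(\partial_jF(\gamma))^2$ is nonincreasing. Put $\ell=4k+1$. If $d\le\ell$ or $s_\ell=0$, then $f$ depends on at most $\ell$ coordinates. In this case $\nabla^k\psi(0)$ has at most $\ell^k$ nonzero entries, and the claim is clear.

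Otherwise put $t_j=s_\ell/s_j$ for $j\le\ell$ and $t_j=1$ for $j>\ell$. Define
\[
v_j=t_j\,\partial_jF=\alpha_jx_j+\beta_j,\qquad \sigma_j^2=\alpha_j^2+\beta_j^2=\min(s_j,s_\ell)^2 .
\]
Rescale $F$ so that $\sum_j\sigma_j^2=1$. Then $\sigma_j^2\le1/\ell$ for all $j$. Set
\[
\delta=\sum_jv_j\partial_j,\qquad \Gamma=\delta F=\sum_jv_j^2/t_j\ge\|v\|^2,\qquad \omega=\ip xv-\operatorname{div}v .
\]
Since $\delta v_j=\alpha_jv_j$, we have $\|\delta^iv\|\le\|v\|$ and $|\delta^i\Gamma|\le2^i\Gamma$. Further,
\[
\omega=\sum_j\{\alpha_j(x_j^2-1)+\beta_jx_j\},\qquad
\delta^i\omega=\sum_j\{\alpha_j^ix_jv_j+(2^i-1)\alpha_j^{i-1}v_j^2\},\quad i\ge1 .
\]
Thus every fixed Gaussian moment of $\|v\|$ and of $\delta^i\omega$, $0\le i\le k$, is bounded by a constant. For $\omega$ use $\E\omega^2\le2$ and hypercontractivity. For the others use Minkowski's inequality and $|\alpha_j|\le\sigma_j$.

\emph{Step 2: negative moments.} For $u>0$,
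\[
\E e^{-uv_j^2}=(1+2u\alpha_j^2)^{-1/2}\exp\Bigl(-\frac{u\beta_j^2}{1+2u\alpha_j^2}\Bigr)\le(1+2u\sigma_j^2)^{-1/2}\le(1+2u/\ell)^{-\ell\sigma_j^2/2}.
\]
We used $e^{-y}\le(1+2y)^{-1/2}$, and then concavity of the logarithm with $\ell\sigma_j^2\le1$. By independence, $\E e^{-u\Gamma}\le(1+2u/\ell)^{-\ell/2}$. Integrating against $u^{2k-1}du$ gives $\E\Gamma^{-2k}\le C$.

\emph{Step 3: integration by parts.} Split the sum $\ip T{\E\nabla^kf(\gamma)}$ into $(\ell+1)^k$ parts. In each part, every index either has a fixed value at most $\ell$ or runs over all values above $\ell$. Move the derivatives of the first kind onto the Gaussian density. This produces a Hermite polynomial $P(x_1,\dots,x_\ell)$ of degree at most $k$.

Expand the remaining derivatives by the chain rule. On the coordinates above $\ell$, the gradient of $F$ is $(v_j)_{j>\ell}$, and its Hessian is $\operatorname{diag}(\alpha_j)_{j>\ell}$, which has Frobenius norm at most one. We obtain a bounded number of terms $\E[g^{(j)}(F)\,w]$ with $j\le k$. Here $w$ is $P$ times a contraction of $T$ with basis vectors and with copies of this gradient and this Hessian. By the definition of $\|T\|_\star$ and Step 1, every fixed moment of $\delta^iw$, $0\le i\le k$, is bounded by a constant.

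Since $\delta(g\circ F)=g'(F)\Gamma$, Gaussian integration by parts gives
\[
\E[g^{(j)}(F)\,w]=\E[g(F)\,\mathcal D^jw],\qquad\mathcal Dw=\omega w/\Gamma-\delta(w/\Gamma).
\]
The function $\mathcal D^jw$ equals $\Gamma^{-j}$ times a fixed polynomial in $\delta^iw$, $\delta^i\omega$ and $\delta^i\Gamma/\Gamma$. Hence $\E|\mathcal D^jw|\le C$ by Step 2 and H\"older's inequality.

To justify the integrations near $\{\Gamma=0\}$, insert a smooth cutoff function of $\Gamma/\epsilon$. Its $\delta$-derivative is bounded, because $|\delta\Gamma|\le2\Gamma$, and it tends to zero almost everywhere as $\epsilon\to0$. Dominated convergence applies.
\end{proof}

\subsection{Bounds on cumulants}

\begin{lemma}\label{Lcum}
Let $V\in C^4(\R^d)$ satisfy $\lambda I\le\nabla^2V\le\lambda'I$, $N(\nabla^3V)\le\kp$ and $N(\nabla^4V)\le\kp^2$ everywhere. Then the third and fourth cumulant tensors of the law proportional to $e^{-V}$ satisfy
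\[
N(\K_3)\le\kp\lambda^{-3},\qquad N(\K_4)\le\kp^2(\lambda^{-4}+3\lambda^{-5}).
\]
\end{lemma}

\begin{proof}
Let $K(z)$ be the cumulant generating function. Consider
\[
dZ_s=\{z-\nabla V(Z_s)\}\,ds+\sqrt2\,dW_s,\qquad Z_0=0 .
\]
This diffusion is contractive, and its invariant density is proportional to $e^{\ip zx-V(x)}$. Hence $\E Z_s\to\nabla K(z)$ as $s\to\infty$.

The noise is additive, so $Z_s$ is pathwise $C^3$ in $z$. The derivatives $J_k=\nabla_z^kZ_s$ start at zero and solve $\dot J_k=-\nabla^2V(Z_s)J_k+I_k$. Here $I_1=I$ and $I_2=-\nabla^3V[J_1,J_1]$. The tensor $-I_3$ is the sum of $\nabla^4V[J_1,J_1,J_1]$ and three index permutations of $\nabla^3V[J_1,J_2]$.

The propagator of the homogeneous equation over a time interval of length $u$ has operator norm at most $e^{-\lambda u}$. Duhamel's formula and Lemma~\ref{Lnorm} give in turn
\[
\|J_1\|\le\lambda^{-1},\qquad N(J_2)\le\kp\lambda^{-3},\qquad N(J_3)\le\lambda^{-1}(\kp^2\lambda^{-3}+3\kp^2\lambda^{-4}).
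\]
The derivatives of $z\mapsto\E Z_s$ obey the same bounds. These maps converge locally uniformly to $\nabla K$, so their derivatives converge in the sense of distributions. The balls of $N$ are closed and convex. Therefore the bounds hold for the smooth functions $\nabla^3K$ and $\nabla^4K$. Take $z=0$.
\end{proof}

\subsection{A dimension free Edgeworth expansion}

We call a law proportional to $e^{-V}$ \emph{$(\Lambda,\kp)$-regular for $N$} if $V\in C^4(\R^d)$ and, everywhere,
\[
\Lambda^{-1}I\le\nabla^2V\le\Lambda I,\qquad N(\nabla^3V)\le\kp,\qquad N(\nabla^4V)\le\kp^2 .
\]
In the rest of this appendix, constants may depend on $\Lambda$.

\begin{theorem}\label{Tedge}
Let $X$ have a $(\Lambda,\kp)$-regular law with mean $m$, covariance $A$ and third cumulant $\K_3$. For $f\in\mathcal F_N$ and $\psi(a)=\E f(a+A^{1/2}\gamma)$,
\[
\Bigl|\E f(X)-\psi(m)-\tfrac16\ip{\K_3}{\nabla^3\psi(m)}\Bigr|\le C\kp^2 .
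\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{Lgauss} and~\ref{Lcum}, the left side is at most $2+C\kp$. We may thus assume $\kp\le1$. As in Lemma~\ref{Lgauss}, we may also assume that $f$ is continuous.

\emph{Step 1: localization.} Let $W$ be a Brownian motion independent of $X$. Let $\mu_t$ be the law of $X$ given the observations $y_s=sX+W_s$, $s\le t$. Its potential is $V(x)-\ip{y_t}x+t\|x\|^2/2$. Denote its mean, covariance and higher cumulants by $m_t$, $A_t$ and $\K_{j,t}$. With $\lambda=1+t$, Lemma~\ref{Lcum} gives
\begin{equation}\label{scales}
\|A_t\|\le\frac C\lambda,\quad\|A_t^{-1}\|\le C\lambda,\quad N(\K_{3,t})\le\frac{C\kp}{\lambda^3},\quad N(\K_{4,t})\le\frac{C\kp^2}{\lambda^4}.
\end{equation}

The innovation process $\widehat W_t=y_t-\int_0^tm_s\,ds$ is a Brownian motion, and the density of $\mu_t$ satisfies $d\mu_t(x)=\mu_t(x)\ip{x-m_t}{d\widehat W_t}$. By It\^o's formula, the cumulant generating function $K_t(z)$ of $\mu_t$ satisfies
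\[
dK_t(z)=\ip b{d\widehat W_t}-\tfrac12\|b\|^2dt,\qquad b=\nabla K_t(z)-m_t .
\]
Let $k_j(z)$ be the term of degree $j$ in the Taylor series of $K_t$ at zero, and let $b_j=\nabla k_{j+1}$. Since $K_t(z)$ is a smooth function of $(t,y_t,z)$, we can compare Taylor coefficients:
\[
dk_1=\ip{b_1}{d\widehat W},\quad dk_2=\ip{b_2}{d\widehat W}-\tfrac12\|b_1\|^2dt,\quad dk_3=\ip{b_3}{d\widehat W}-\ip{b_1}{b_2}dt .
\]

\emph{Step 2: the drift of the expansion.} Put $\psi_t(a)=\E_\gamma f(a+A_t^{1/2}\gamma)$ and
\[
M_t=\bigl[(1+k_3(\nabla))\psi_t\bigr](m_t).
\]
This is a smooth function of the coefficients of $k_1,k_2,k_3$, and $M_0$ is the expansion in the theorem. By the heat equation, differentiating in $k_1$ or $k_2$ in the direction of a polynomial $e$ amounts to applying the operator $e(\nabla)$. Hence It\^o's formula for $M_t$ is the one for $e^{k_1+k_2}(1+k_3)$, with $z$ replaced by $\nabla$.

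The factor $e^{k_1+k_2}$ has relative drift $\ip{b_1}{b_2}+\frac12\|b_2\|^2$. Its first term cancels the drift of $k_3$. So the drift of $M_t$ is $[P_t(\nabla)\psi_t](m_t)$, where
\[
P_t=\tfrac12\|b_2\|^2+\ip{b_1}{b_3}+\ip{b_2}{b_3}+k_3\ip{b_1}{b_2}+\tfrac12k_3\|b_2\|^2 .
\]
These five terms are homogeneous of degrees $4,4,5,6,7$. By Lemma~\ref{Lnorm} and \eqref{scales}, they are represented by tensors whose norms are at most a constant times
\[
\kp^2\lambda^{-6},\qquad\kp^2\lambda^{-5},\qquad\kp^3\lambda^{-7},\qquad\kp^2\lambda^{-7},\qquad\kp^3\lambda^{-9}.
\]
Lemma~\ref{Lgauss} adds a factor $C\lambda^{k/2}$ in degree $k$. The drift is therefore at most $C\kp^2(1+t)^{-3}$ in absolute value.

\emph{Step 3: the limit.} The same lemma gives $|M_t-\psi_t(m_t)|\le C\kp\lambda^{-3/2}$. So $M_t$ is bounded. Its local martingale part is then bounded too and has mean zero. It follows that $|\E M_t-M_0|\le C\kp^2$ for all $t$. Finally, $A_t\to0$ and $\E\|m_t-X\|^2=\E\tr A_t\to0$. By continuity of $f$, we get $\E M_t\to\E f(X)$.
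\end{proof}

\subsection{Transfer to a nearby log-concave law}

\begin{lemma}\label{Ltransfer}
Let the posterior $\mu$ be log-concave. Suppose that, in some affine coordinates, $\TV(\mu,\mu^\circ)\le\varepsilon$ for a law $\mu^\circ$ that is $(\Lambda,\kp)$-regular for $N$. Put $\mathcal A=\mathcal Q$ if $N=\|\cdot\|_\star$ and $\mathcal A=\mathcal B$ if $N=\|\cdot\|_\Fr$. Then
\[
\Delta(\mathcal A_s)\le C(\kp^2+\sqrt\varepsilon),\qquad\Delta(\mathcal A)\le C(\kp+\sqrt\varepsilon).
\]
\end{lemma}

\begin{proof}
We may assume $\kp\le1$ and $\varepsilon\le1/4$. For $\mu^\circ$ itself, the bounds follow from Theorem~\ref{Tedge}. Indeed, the cubic term is at most $C\kp$, and it vanishes if $f$ is symmetric about the mean.

It remains to compare the means $m,m^\circ$ and covariances $A,A^\circ$ of the two laws. Let $F$ be a polynomial of degree at most two with mean zero and variance one under $\mu^\circ$. Then $\mu(|F|\le2)\ge1/2$, so $\|F\|_{L^2(\mu)}\le C$ by \eqref{cw}. By the Cauchy--Schwarz inequality,
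\[
\Bigl|\int F\,d\mu\Bigr|\le\int|F|\,d|\mu-\mu^\circ|\le C\sqrt\varepsilon .
\]
Apply this to linear functions and to $\ip{B(x-m^\circ)}{x-m^\circ}$ with $B$ symmetric. By the Poincar\'e inequality, the latter has variance at most $C\|B\|_\Fr^2$ under $\mu^\circ$. We obtain
\[
\|m-m^\circ\|+\|A-A^\circ\|_\Fr\le C\sqrt\varepsilon .
\]
The Kullback--Leibler divergence between $\mu^\circ$ and its shift by $u$ is at most $\Lambda\|u\|^2/2$. By Pinsker's inequality, the centered versions of $\mu$ and $\mu^\circ$ are within $C\sqrt\varepsilon$ in total variation. By \eqref{dmr}, so are $\ND(0,A)$ and $\ND(0,A^\circ)$.
\end{proof}

\section{Proofs of the main results}

Fix a smooth function $\chi:\R\to[0,1]$ that equals one on $(-\infty,1/4]$ and zero on $[1/2,\infty)$.

\subsection*{Proof of Proposition~\ref{Pconc}}

Let $\mu$ be the posterior law of $x=D(\vt-\tth)$. Its potential is $V(x)=L_G(\tth)-L_G(\tth+D^{-1}x)$, extended by $+\infty$ outside its domain. Put $S=(D^{-1}H^2D^{-1})^{1/2}$, so that $\|S\|\le1$ and $\tr S^2\le p$.

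For a tensor $T$, let $|T|_S$ be the least constant with $|T[u_1,\dots,u_k]|\le|T|_S\prod_i\|Su_i\|$. The norm of a symmetric multilinear form on a Euclidean space is attained on the diagonal. So $(\mathcal L_0)$ gives $|\nabla^kV|_S\le n^{1-k/2}$ on $\{\|Sx\|\le r\}$ for $k=3,4$.

\emph{Step 1: a regular modification.} Write $V=\|x\|^2/2+R_3+R_4$, where $R_3$ is the cubic Taylor term at zero. We cut the two terms off at different radii. With $\chi_a(x)=\chi(\|Sx\|^2/a^2)$ and $\rho=c_1\sqrt n$, put
\[
R=\chi_\rho R_3+\chi_rR_4,\qquad V^\circ=\|x\|^2/2+R,\qquad\mu^\circ\propto e^{-V^\circ}.
\]
We have $|\nabla^j\chi_a|_S\le Ca^{-j}$. For $j\le4$, Taylor's formula and the Leibniz rule give
\[
|\nabla^j(\chi_\rho R_3)|_S\le Cn^{-1/2}\rho^{3-j},\qquad|\nabla^j(\chi_rR_4)|_S\le Cn^{-1}r^{4-j}.
\]
Choose $c_1$ small. Then choose $c_0$ so small that $r\le\rho$; this is possible because $1\le p\le c_0n$. Everywhere on $\R^d$,
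\begin{equation}\label{Rb}
|\nabla^2R|_S\le\tfrac12,\qquad|\nabla^3R|_S\le Cn^{-1/2},\qquad|\nabla^4R|_S\le Cn^{-1}.
\end{equation}
Also $\nabla R(0)=0$ and $\nabla^2R(0)=0$. On $K=\{\|Sx\|\le r/2\}$ we have $V^\circ=V$.

\emph{Step 2: concentration of $\mu^\circ$.} By \eqref{Rb} and $\|S\|\le1$,
\begin{equation}\label{drift}
\ip{\nabla V^\circ(x)}{S^2x}\ge\|Sx\|^2/2 .
\end{equation}
By integration by parts, the left side has mean $\tr S^2$ under $\mu^\circ$. Hence $\|Sx\|^2$ has mean at most $2p$. Since $\nabla^2V^\circ\ge I/2$ and $r/4\ge\sqrt{2p}+4\sqrt{\log n}$, Lipschitz concentration gives
\begin{equation}\label{conc0}
\mu^\circ(\|Sx\|\ge r/4)\le n^{-4},\qquad\int\|Sx\|^4d\mu^\circ\le Cp^2 .
\end{equation}

\emph{Step 3: the tail of $\mu$.} Let $E=\{r/4\le\|Sy\|\le r/2\}$. The laws $\mu$ and $\mu^\circ$ are proportional on $K$, so $\mu(E)\le\mu^\circ(E)/\mu^\circ(K)\le2n^{-4}$. For $y\in E$ and $t\ge0$, convexity of $V$ and \eqref{drift} give
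\[
V(y+tS^2y)\ge V(y)+tr^2/32 .
\]
Since $\det(I+tS^2)\le e^{tp}$ and $r^2/32-p\ge11$, a change of variables yields
\[
\mu\bigl((I+tS^2)E\bigr)\le e^{-11t}\mu(E).
\]
For $x\notin K$, the function $t\mapsto\log\|S(I+tS^2)^{-1}x\|$ decreases to $-\infty$ at speed at most one. So $x\in(I+tS^2)E$ for an interval of $t$ of length at least $\log2$. Integrating in $t$ gives $\mu(K^c)\log2\le\mu(E)/11$. Thus $\mu(K^c)\le n^{-4}$, as claimed. Together with \eqref{conc0}, this also shows that
\begin{equation}\label{tv0}
\TV(\mu,\mu^\circ)\le2n^{-4}.
\end{equation}
\qed

\subsection*{Proof of Theorem~\ref{Tmain}}

The bounds are trivial for $p>c_0n$. Otherwise use the law $\mu^\circ$ constructed above. Let $T$ be a tensor of order $k$ with $|T|_S\le1$. Summing over an eigenbasis of $S$ in $k-1$ of the indices gives $\|T\|_\Fr^2\le p^{k-1}$.

If $U=\sum_j\sigma_ju_jv_j^\top$ is a singular value decomposition and $\|U\|_\Fr=1$, then
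\[
\sum_j\sigma_j\|Su_j\|\,\|Sv_j\|\le\Bigl(\sum_j\|Su_j\|^2\Bigr)^{1/2}\le\sqrt p .
\]
So each block of size two contributes a factor of at most $\sqrt p$. Hence $\|T\|_\star\le\sqrt p$ for $k=3$ and $\|T\|_\star\le p$ for $k=4$.

By \eqref{Rb}, the law $\mu^\circ$ is $(2,C\sqrt{p/n})$-regular for $\|\cdot\|_\star$ and $(2,Cp/\sqrt n)$-regular for $\|\cdot\|_\Fr$. Apply Lemma~\ref{Ltransfer} with \eqref{tv0}. \qed

\subsection*{Proof of Theorem~\ref{Tlap}}

Again we may assume $p\le c_0n$. By \eqref{tv0}, we may work with $X\sim\mu^\circ$. Let $m$, $A$ and $\K_3$ be its first three cumulants.

\emph{Step 1: the mean and covariance.} From $\E\nabla V^\circ(X)=0$ we get $m=-\E\nabla R(X)$. By \eqref{Rb}, $\|\nabla R(x)\|\le Cn^{-1/2}\|Sx\|^2$. Therefore $\|m\|\le Cp/\sqrt n$.

Integration by parts also gives $I-A=\Cov(X,\nabla R(X))$. Write $\nabla R(x)=\frac12T[x,x]+\varrho(x)$ with $T=\nabla^3R(0)$. Work in an eigenbasis of $S$, with eigenvalues $s_i$. By \eqref{Rb}, $\|\nabla\varrho_i(x)\|\le Cs_i\|Sx\|^2/n$. The Poincar\'e inequality and \eqref{conc0} give
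\[
\|\Cov(X,\varrho(X))\|_\Fr^2\le2\sum_i\Var\varrho_i(X)\le Cp^3/n^2 .
\]
The entries of $\Cov(X,T[X,X])$ are $\sum_{j,k}T_{ijk}\{(\K_3)_{ajk}+2m_jA_{ak}\}$. By Lemma~\ref{Lcum}, this matrix has Frobenius norm at most
\[
\|T\|_\star\bigl(\|\K_3\|_\Fr+4\|m\|\bigr)\le C\sqrt{p/n}\cdot p/\sqrt n .
\]
Thus $\|A-I\|_\Fr\le Cp^{3/2}/n$.

\emph{Step 2: symmetry.} Let $f\in\mathcal F_N$ be even. Then the function $\psi$ in Theorem~\ref{Tedge} is even, so $\nabla^3\psi(0)=0$. By Lemmas~\ref{Lnorm} and~\ref{Lgauss},
\[
|\ip{\K_3}{\nabla^3\psi(m)}|\le\sup_a|\ip{m\otimes\K_3}{\nabla^4\psi(a)}|\le C\|m\|\,N(\K_3).
\]
Theorem~\ref{Tedge}, Step 1 and \eqref{dmr} now bound $|\E f(X)-\E f(m+\gamma)|$. The bound is $Cp^{3/2}/n$ for $N=\|\cdot\|_\star$ and $Cp^2/n$ for $N=\|\cdot\|_\Fr$.

\emph{Step 3: the shift.} For even $f$, Taylor's formula and Lemma~\ref{Lgauss} give $|\E f(m+\gamma)-\E f(\gamma)|\le C\|m\|^2\le Cp^2/n$. This proves the second statement, and also \eqref{lap} when $p_Q<3$.

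For $p_Q\ge3$, apply \eqref{gnsu} with $\xi=QD^{-1}\gamma$ and $a=QD^{-1}m$. Since $\|a\|^2\le\|B_Q\|\|m\|^2$, the shift contributes at most $C\|m\|^2/\sqrt{p_Q}$. \qed

\subsection*{Proof of Theorem~\ref{Tconvex}}

\emph{Step 1: the construction.} Let $p=3k$ and write $x=(x^1,x^2,x^3)$ with $x^i\in\R^k$. There is a trilinear form $\tau(x)=T[x^1,x^2,x^3]$ with entries $\pm1/(10\sqrt k)$ and norm at most one.

To see this, take independent random signs. The unit sphere has a $\frac16$-net of size at most $13^k$. The norm of a trilinear form is at most twice its maximum over triples from the net. By Hoeffding's inequality, this maximum for the tensor of signs exceeds $5\sqrt k$ with probability at most $2\cdot13^{3k}e^{-25k/2}<1$.

We have $\|\nabla\tau\|\le\|x\|^2$, $\|\nabla^2\tau\|\le2\|x\|$ and $\|T\|_\Fr=k/10$. Put
\[
-L_G(x)=\|x\|^2/2-\beta\tilde\tau(x),\qquad\tilde\tau(x)=\chi(\|x\|^2/n)\tau(x),\qquad\beta=c_1/\sqrt n .
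\]
For small $c_1$, the conditions hold with $H=D=I$, and $-\nabla^2L_G\ge I/2$. The posterior $\mu$ is invariant under changing the signs of any two blocks, so its mean is zero. Let $s=\int\|x\|^2d\mu\le2p$. The Poincar\'e and Chebyshev inequalities give, for unit vectors $u$,
\begin{equation}\label{cheb}
\mu\bigl(|\ip ux|>15\bigr)\le0.01,\qquad\mu\bigl(\bigl|\|x\|^2-s\bigr|>40\sqrt p\bigr)\le0.01 .
\end{equation}

\emph{Step 2: a convex set of large Gaussian mass.} Suppose that $\nu=\ND(a,\Sigma')$ is within $1/4$ of $\mu$ on all symmetric convex sets. Applied to slabs, \eqref{cheb} gives $\|a\|\le15$ and $\|\Sigma'\|\le C$. Under $\nu$, the mean of $\tau$ is $\tau(a)+\frac12\tr(\nabla^2\tau(a)\Sigma')=O(p)$. Its variance is $O(p^2)$ by the Gaussian Poincar\'e inequality. So $\nu(|\tau|>M_0p)\le0.01$ for an absolute constant $M_0$. Applied to a ball, \eqref{cheb} gives $\nu(\|x\|^2\le s+40\sqrt p)\ge0.74$.

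Define
\[
A=\Bigl\{x:\ \|x\|^2\le4p,\quad\|x\|^2+\frac{|\tau(x)|}{2\sqrt p}\le s+(40+M_0/2)\sqrt p\Bigr\}.
\]
Both functions $\|x\|^2\pm\tau/(2\sqrt p)$ are convex on the ball $\|x\|^2\le4p$. Hence $A$ is convex and symmetric. As $p$ is large, $\nu(A)\ge0.73$.

\emph{Step 3: its posterior mass.} On $A$ we have $\tilde\tau=\tau$. By \eqref{cheb},
\[
\mu(A)\le0.01+\mu(\tilde\tau\le Mp),\qquad M=160+M_0 .
\]
Under the standard Gaussian law and given $x^2,x^3$, the variable $\tau$ is centered normal. Its conditional variance has mean $k^2/100$ and second moment at most $Ck^4$. By the Paley--Zygmund inequality, $\P(\tau(\gamma)\ge(M+1)p)\ge2c_2$ for an absolute $c_2>0$. For large $p$ it follows that $\P(\tilde\tau(\gamma)\ge(M+1)p)\ge c_2$. Therefore
\[
\mu(\tilde\tau\le Mp)\le\frac{e^{\beta Mp}}{\E e^{\beta\tilde\tau(\gamma)}}\le\frac{e^{-\beta p}}{c_2}\le0.01
\]
when $p\ge C\sqrt n$. Thus $\nu(A)-\mu(A)>1/4$, a contradiction. \qed

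\subsection*{Proof of Theorem~\ref{Tglm}}

We may assume $h\le1$ and $\varepsilon\le1/2$. Since $|\phi'''|\le\phi''$, we have $|\log(\phi''(t)/w_i)|\le|t-\eta_i^\circ|$. Take smooth cutoffs $\chi_i$ with bounded derivatives, equal to one for $|t-\eta_i^\circ|\le b+1$ and to zero for $|t-\eta_i^\circ|\ge b+2$. Define $\phi_i$ by
\[
\phi_i''=\chi_i\phi''+(1-\chi_i)w_i,
\]
with the same value and slope as $\phi$ at $\eta_i^\circ$. Replace $\phi$ by $\phi_i$ in the $i$th term of $L$. Let $\mu^\circ\propto e^{-V^\circ}$ be the resulting law of $x=D_0\theta$. Then $\Lambda^{-1}I\le\nabla^2V^\circ\le\Lambda I$ with $\Lambda=e^{b+2}$.

Put $a_i=D_0^{-1}\Psi_i$. For $k=3,4$ we have $\nabla^kV^\circ=\sum_ic_{k,i}a_i^{\otimes k}$ with $|c_{k,i}|\le Cw_i$. Since $\sum_iw_ia_ia_i^\top\le I$,
\[
\sum_iw_i\ip{a_i}u^2\le\|u\|^2,\qquad\sum_iw_i\ip{Ua_i}{a_i}^2\le h\sum_iw_i\|Ua_i\|^2\le h\|U\|_\Fr^2 .
\]
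The Cauchy--Schwarz inequality gives $\|\nabla^3V^\circ\|_\star\le C\sqrt h$ and $\|\nabla^4V^\circ\|_\star\le Ch$.

The function $g(x)=\max_i|\ip{a_i}x-\eta_i^\circ|$ is $1$-Lipschitz. The posterior $\mu$ is proportional to $\mu^\circ$ on $\{g\le b+1\}$. Hence $\mu^\circ(b<g\le b+1)\le2\varepsilon\mu^\circ(g\le b)$. The Poincar\'e inequality for $\min\{1,(g-b)_+\}$ gives
\[
\mu^\circ(g\le b)\,\mu^\circ(g>b+1)\le\Lambda\,\mu^\circ(b<g\le b+1).
\]
So $\mu^\circ(g>b+1)\le2\Lambda\varepsilon$ and $\TV(\mu,\mu^\circ)\le C\varepsilon$. Apply Lemma~\ref{Ltransfer} with $\kp=C\sqrt h$. \qed

\subsection*{Proof of Theorem~\ref{Tlower}}

Write $\theta=(\lambda,\eta)$, $\hat\beta=\Psi^\top Y$ and $\tilde\lambda=n/\|Y-\Psi\hat\beta\|^2$. Use the affine coordinates $x=(x_0,y)$ given by
\[
w=\lambda/\tilde\lambda,\qquad x_0=\sqrt{n/2}\,(w-1),\qquad y=(\eta-\lambda\hat\beta)/\tilde\lambda^{1/2}.
\]
The potential of the posterior $\mu$ is
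\[
V=\frac n2(w-1-\log w)+\frac{\|y\|^2}{2w}.
\]
It has its minimum at $x=0$, with Hessian $I$. Also $V(x)=nv(x/\sqrt n)$, where the third and fourth derivatives of $v$ are bounded in operator norm by an absolute constant on the ball of radius $1/2$. This verifies the conditions.

Under $\mu$, the variable $w$ has a gamma law with shape $a=(n+q)/2+1$ and mean $\bar w=1+(q+2)/n$. Further, $y=\sqrt w\,\gamma'$ with $\gamma'\sim\ND(0,I_q)$ independent of $w$. Write $w=\bar w(1+\xi/\sqrt a)$. Then
\[
x_0=m_0+\sqrt{\bar w}\,\xi,\qquad m_0=(q+2)/\sqrt{2n},\qquad\Cov(x)=\bar wI .
\]
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. The variable $\xi$ is a standardized $\chi^2_{2a}$ variable. The classical Edgeworth expansion \cite[Ch.~XVI]{Fe} gives, uniformly in $t$,
\begin{equation}\label{edge1}
\P(\xi\le t)=\Phi(t)+\frac{(1-t^2)\varphi(t)}{3\sqrt a}+O(1/n).
\end{equation}

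\emph{Part (a).} Let $B$ be the $y$-block of $\Sigma'$ in these coordinates. If $B$ is singular, the claim is trivial. Otherwise consider $\log\|B^{-1/2}y\|^2$. Under the Gaussian it has the law of $U_0=\log\chi_q^2$. Under $\mu$ it has the law of $U=U_0+\log w+U_1$. The three terms are independent, since $U_1$ depends only on $\gamma'/\|\gamma'\|$.

Let $\delta$ be the Kolmogorov distance between $U$ and $U_0$, and let primes denote independent copies. The function $g(u)=e^{-qu^2/2}$ has total variation $2$. Denoting characteristic functions by $\mathsf f$ and taking $Z\sim\ND(0,q)$, we get
\[
4\delta\ge\E g(U_0-U_0')-\E g(U-U')\ge\E\bigl[|\mathsf f_{U_0}(Z)|^2\bigl(1-|\mathsf f_{\log w}(Z)|^2\bigr)\bigr].
\]
For the logarithm of a gamma variable with shape $\alpha$,
\[
|\mathsf f(t)|^2=\prod_{j\ge0}\bigl(1+t^2/(\alpha+j)^2\bigr)^{-1}.
\]
Hence $|\mathsf f_{U_0}(t)|^2\ge e^{-6}$ for $t^2\le q$, and $|\mathsf f_{\log w}(t)|^2\le(1+t^2/a)^{-1}$. It follows that $\delta\ge cq/n$.

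\emph{Part (b).} Use the coordinates $(\xi,\zeta)$ with $\zeta=y/\sqrt{\bar w}$. Let $\delta$ be the supremum of $|\mu-\nu|$ over ellipsoids. We may assume that $\nu=\ND(b,B)$ is nondegenerate, since otherwise $\delta=1$. Open half-spaces and the sets
\[
A_\pm=\bigl\{\pm\xi+(\|\zeta\|^2-q)/\sqrt{2q}<1\bigr\}
\]
are increasing unions of ellipsoids, so $|\mu-\nu|\le\delta$ on them too.

Every half-space with the origin on its boundary has $\mu$-mass $1/2+O(n^{-1/2})$. Indeed, by rotation invariance only $(\xi,\zeta_1)$ matters. Replacing $\zeta_1$ by an independent standard normal costs $O(n^{-1/2})$ in total variation, and then \eqref{edge1} applies. Thus $\Phi(\|B^{-1/2}b\|)-1/2\le\delta+Cn^{-1/2}$. The total variation distance between $\nu$ and its reflection in the origin is $2\Phi(\|B^{-1/2}b\|)-1$. Since $A_-=-A_+$,
\begin{equation}\label{refl}
|\mu(A_+)-\mu(A_-)|\le4\delta+Cn^{-1/2}.
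\end{equation}

Put $U=(\|\gamma'\|^2-q)/\sqrt{2q}$ and $\epsilon=\|\gamma'\|^2/\sqrt{2qa}$. Both are independent of $\xi$, and $\E\epsilon^2=O(q/n)$. By \eqref{edge1} and Taylor's formula on the event $\epsilon\le1/2$,
\begin{align*}
\mu(A_\pm)&=\P\bigl(\pm\xi(1\pm\epsilon)<1-U\bigr)\\
&=\E\Phi(1-U)\mp\E[\epsilon(1-U)\varphi(1-U)]+O(q/n+n^{-1/2}).
\end{align*}
As $q\to\infty$, the central limit theorem shows that $\sqrt{2a/q}\;\E[\epsilon(1-U)\varphi(1-U)]$ tends to $\E[(1-Z_0)\varphi(1-Z_0)]>0$, where $Z_0\sim\ND(0,1)$. For $C\le q\le cn$, inequality \eqref{refl} therefore gives $\delta\ge c\sqrt{q/n}$.

\emph{Part (c).} First let $Q$ select $y$, so that $p_Q=q$. By Theorem~\ref{Tmain},
\[
\mu(\|y\|^2\le q)=\P(\chi_q^2\le q/\bar w)+O(q/n).
\]
The density of $\chi_q^2$ is at least $c/\sqrt q$ on $[q-\sqrt q,q]$. Hence
\[
\P(q/\bar w<\chi_q^2\le q)\ge c\min\{1,q^{3/2}/n\}.
\]
This dominates the remainder when $C\le q\le cn$.

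Next let $Q$ select $x_0$, so that $p_Q=1$. The correction term in \eqref{edge1} is even and Lipschitz. Its contribution to $\mu(|x_0|\le1)$ is therefore $O(m_0/\sqrt n)=O(q/n)$. Since also $\bar w-1=O(q/n)$,
\[
\mu(|x_0|\le1)=\P(|m_0+Z_0|\le1)+O(q/n).
\]
Finally, $\P(|Z_0|\le1)-\P(|m_0+Z_0|\le1)\ge c\min\{1,m_0^2\}$, which again dominates the remainder. \qed

\end{document}
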